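# Sharp Thresholds for Information Recovery from Pairwise Measurements over Large Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact recovery of $n$ labels in a finite group of order $M$ from noisy pairwise differences on an Erdős–Rényi graph. Chen, Suh and Goldsmith bounded the required sample size up to constant factors for polynomial $M$, and left open the tight constant for large alphabets. For channels that respect the group structure, we prove that
$$\text{minimum sample complexity}=(1+o(1))\,\frac n2\,\max\{d_{\rm loc},d_{\rm glob}\}.$$
Here $d_{\rm loc}$ is the number of samples needed to identify one label with error probability $1/n$, and $d_{\rm glob}$ is given by a variational formula that does not involve $n$. The result holds when $\log M$, and the average degree times the largest $\chi^2$ divergence of the channel, are at most a small power of $n$. Without the divergence condition, we locate the threshold within a factor of two, and exactly in several models. For arbitrary channels, we find the best possible sufficient condition in terms of $M$ and the minimum Hellinger divergence.

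**Index Terms:** pairwise difference, exact recovery, large alphabets, sharp threshold, random graphs

## 1 Introduction

Many estimation tasks give access to relations between objects but not to the objects themselves. A standard model places a group element $x_u$ at each vertex of a graph and passes the difference along each edge through a noisy channel. The group is often large. In angular alignment its order is the resolution, and in joint matching of $k$ features it is $k!$.

Chen, Suh and Goldsmith [1] developed a general theory of this model. Consider an Erdős–Rényi graph of average degree $d$, and let $\mathsf B$ be half the minimum squared Hellinger distance between two output laws. Their Theorem 1 guarantees exact recovery when
$$d\,\mathsf B\ge(1+\eta)\log (2n)+2\log (M-1),\tag{1}$$
for a fixed $\eta>0$. For weak channels, their necessary condition is smaller by a factor of at least four, and this factor can grow like $\log M/\log n$. Two questions remain.

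1. Which property of the channel determines the exact threshold when $M$ grows?
2. Is the hardest task still to decode one label when all the others are known?

### 1.1 Main Contributions

Theorem 1 answers both questions for invariant channels under a bound on their $\chi^2$ divergences. It allows any finite group of order up to $\exp(n^{c})$, for an absolute $c>0$. The threshold is the larger of a local and a global quantity. The global one can dominate already for polynomial alphabets, so the answer to the second question is no.

Theorem 2 drops the divergence bound. For every invariant channel with $\log M\le\sqrt n$, it places the threshold between $d_{\rm loc}$ and $2d_{\rm loc}$, and both ends occur. Theorem 3 drops invariance as well. It replaces the right side of (1) by $(1+\eta)(\log M+\log\max\{n,M\})$ and shows that this cannot be improved. As an application, we close the gaps in both regimes of the outlier model considered in [1].

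### 1.2 Related Work

Sharp thresholds are known for binary labels [2, 3]. Chen and Candès [4] obtained the sharp threshold of the outlier model for fixed $M$, along with sufficient conditions for growing $M$. Larsen, Mitzenmacher and Tsourakakis [5] gave order-optimal query bounds for that model. Passing from almost exact to exact recovery by local tests is a familiar step in block models [6]. Our version must work without any bound on likelihood ratios.

The global quantity is a Bethe entropy, as predicted by the cavity method [7]. For fixed alphabets, such formulas were proved under a convexity condition in [8]. Dominguez and Mourrat developed a Hamilton–Jacobi approach to the nonconvex two-community model [9] and a representation of its limit by fixed points [10]. We use both ideas. We also use pinning and conditioning arguments [11, 12], the cavity scheme of [13], the monotonicity of the potential under density evolution [14], and comparison with erasure channels [15]. For fixed alphabets the global quantity does not affect exact recovery. The additional ingredient needed here is an error estimate that remains valid when $M$ far exceeds $n$.

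### 1.3 Terminology and Notation

Logarithms are natural, and $H$ and $I$ denote entropy and mutual information. The group, the channel and $d\le n$ may depend on $n$, while $\eta\in(0,1)$ is fixed. Limits are taken as $n\to\infty$.

We use Finner's inequality [16]: if $f_j\ge0$ are functions of independent random variables, and each variable enters at most $k$ of them, then
$$\mathbb E\prod_j f_j\le\prod_j(\mathbb E f_j^k)^{1/k}.\tag{2}$$

### 1.4 Organization

Section 2 defines the model and the threshold quantities. Section 3 states the results, Section 4 applies them, and Section 5 lists what remains open. All proofs are in the appendices.

## 2 Problem Formulation and Key Metrics

### 2.1 Models

Let $\Gamma$ be a group of order $M\ge2$, written multiplicatively. A channel is a family $(P_g)_{g\in\Gamma}$ of distinct probability laws, with densities $p_g$. Each pair $u>v$ in $[n]$ is an edge independently with probability $d/n$, and each edge independently yields
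$$Y_{uv}\sim P_{x_ux_v^{-1}}.$$
We write $Y$ for the graph together with these outputs. The goal is to recover $x\in\Gamma^n$ up to a global shift $x_u\mapsto x_uc$. Let $P_{\rm e}^*$ be the minimax error probability, with randomized estimators allowed.

**Definition 1.** The channel is *invariant* if each of the maps $g\mapsto ag$ ($a\in\Gamma$) and $g\mapsto g^{-1}$ is induced by a bimeasurable bijection of the output space. That is, the bijection carries every $P_g$ to $P_{ag}$, or to $P_{g^{-1}}$, respectively.

Right multiplications are then induced as well, and the orientation of an edge is immaterial. Examples include symmetric additive noise on an abelian group and the outlier model on any group.

For an invariant channel, maximum likelihood (ML) with uniform tie-breaking has constant risk and is Bayes for the uniform prior. It is therefore minimax, and we may take the labels $X$ to be uniform.

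### 2.2 Key Metrics on the Channel

Let $\mathsf C$ be the capacity of the channel, and put
$$\mathsf B=1-\max_{g\ne h}\int\sqrt{p_gp_h},\qquad \Lambda=\max_{g,h}\chi^2(P_g\|P_h).$$
The quantity $\sup_\alpha(1-\alpha)\mathsf{Hel}^{\min}_\alpha$ in [1] equals $\mathsf B$, because the function being maximized is concave and symmetric about $1/2$.

**One label.** Observe $\mathrm{Poisson}(t)$ independent samples from $P_g$, with $g$ uniform. Let $\varepsilon(t)$ be the least error probability in identifying $g$, and let $s(t)$ be the conditional entropy of $g$. Define
$$d_{\rm loc}=\min\{t:\varepsilon(t)\le1/n\},\qquad d_{\rm ent}=\min\{t:s(t)\le1\}.$$

**One label with uncertain neighbors.** Let $\sigma$ be a probability measure on the simplex of distributions on $\Gamma$. A *$\sigma$-message* about a label $x$ is a pair $(\mu',y)$ generated by
$$\mu'\sim\sigma,\qquad x'\sim\mu',\qquad y\sim P_{xx'^{-1}}.$$
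Let $\mathcal P$ be the set of probability measures on the simplex whose mean is the uniform distribution. For $\pi\in\mathcal P$, let $T_d\pi\in\mathcal P$ be the law of the posterior of a uniform label given $\mathrm{Poisson}(d)$ independent $\pi$-messages.

Draw $\mu,\mu'$ independently from $\pi$, then $x\sim\mu$, $x'\sim\mu'$ and $y\sim P_{xx'^{-1}}$. Set
$$\mathsf H(\pi)=H(x\mid\mu),\qquad \mathsf J(\pi)=I(x;x'\mid y,\mu,\mu').$$
The global threshold is defined by
$$F(d)=\max_{\pi\in\mathcal P:\ T_d\pi=\pi}\Big\{\mathsf H(\pi)-\frac d2\,\mathsf J(\pi)\Big\},\qquad d_{\rm glob}=\inf\{d\ge0:F(d)\le1\}.$$
Appendix D shows that the maximum exists.

## 3 Main Results

### 3.1 The Sharp Threshold

**Theorem 1.** *Suppose that the channel is invariant and that*
$$Q:=1+\log M+d\Lambda\le n^{1/30}.\tag{3}$$
*Let $d_*=\max\{d_{\rm loc},d_{\rm glob}\}$. Then*
$$P_{\rm e}^*\to0\quad\text{if } d\ge(1+\eta)d_*,\qquad\qquad P_{\rm e}^*\to1\quad\text{if } d\le(1-\eta)d_*.$$

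*Proof.* See Appendix A. ∎

Since the graph has about $nd/2$ edges, this gives the sample complexity in the abstract. Suppose that $\log M=n^{o(1)}$. Then (3) holds for all channels with bounded likelihood ratios when $d\le n^{1/31}$. It also holds near the threshold at every graph density if $\Lambda\le n^{o(1)}\mathsf B$.

The global term comes from the following estimate, whose error does not depend on the group or the channel.

**Proposition 1.** *For an invariant channel satisfying (3) and uniform $X$,*
$$\big|H(X\mid Y)/n-F(d)\big|\le Cn^{-1/60},$$
*where $C$ is an absolute constant.*

*Proof.* See Appendix D. ∎

Letting $n\to\infty$ with the channel fixed shows in particular that $F$ is nonincreasing when $\Lambda<\infty$.

### 3.2 Channels with Unbounded Divergence

**Theorem 2.** *Let the channel be invariant, with $\Lambda$ arbitrary and possibly infinite.*

*(a) If $\log M\le\sqrt n$ and $d\ge(1+\eta)\max\{d_{\rm loc},2d_{\rm ent}\}$, then $P_{\rm e}^*\to0$.*

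*(b) If $d\le(1-\eta)d_{\rm loc}$, then $P_{\rm e}^*\to1$.*

*(c) If $d\le(1-\eta)\,2\log M/\mathsf C$, then $P_{\rm e}^*\ge\eta-o(1)$.*

*Proof.* See Appendix A. ∎

Fano's inequality gives $s(t)\le\log2+\varepsilon(t)\log M$. Hence $d_{\rm ent}\le d_{\rm loc}$ for large $n$ when $\log M\le\sqrt n$, and the threshold lies between $d_{\rm loc}$ and $2d_{\rm loc}$.

The factor two has a simple meaning. A vertex whose neighbors are known can use all $d$ of its measurements. When every label is unknown, there are only $d/2$ measurements per label.

### 3.3 The Optimal Hellinger Condition

**Theorem 3.** *Let $\ell=\log M+\log\max\{n,M\}$, with no restriction on $M$.*

*(a) For every channel, invariant or not, the worst-case error probability of ML tends to zero if $d\,\mathsf B\ge(1+\eta)\ell$.*

*(b) For every sequence of groups and every positive sequence $\mathsf B\to0$, there are invariant channels with these values of $\mathsf B$ for which $P_{\rm e}^*\not\to0$ if $d\,\mathsf B\le(1-\eta)\ell$.*

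*Proof.* See Appendix B. ∎

## 4 Consequences for Specific Applications

In this section, a *threshold* means that $P_{\rm e}^*\to0$ at a factor $1+\eta$ above it and $P_{\rm e}^*\not\to0$ at a factor $1-\eta$ below it. We assume $\log M\le\sqrt n$. Both corollaries are proved in Appendix E.

### 4.1 Outlier Model

The output equals the input with probability $q$ and is otherwise uniform on $\Gamma$.

**Corollary 1.** *The threshold in $q$ is*
$$2\sqrt{\frac{\log n+\log M}{dM}}\quad\text{if } M=o\Big(\frac d{\log n}\Big),\qquad\qquad \frac{\log n}{d}\quad\text{if } M=\omega\Big(\frac d{\log n}\Big).$$

In the first regime, the bounds in [1, Section 5.2.2] differ by a factor of at least two. In the second, they are $\log n/d$ and $4(\log n+2\log M)/d$.

### 4.2 Orthogonal Signals in Gaussian Noise

The output is $\sqrt{2\kappa}\,e_g+Z$, where $e_g$ is a coordinate vector of $\mathbb R^\Gamma$, $Z$ is standard Gaussian, and $\kappa\to0$.

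**Corollary 2.** *The threshold in $\kappa d$ is*
$$\begin{cases}2(\log n+\log M),&M\le n,\\ (\sqrt{\log n}+\sqrt{\log M})^2,&n\le M\le n^{3+2\sqrt2},\\ 2\log M,&M\ge n^{3+2\sqrt2}.\end{cases}$$

For every $M\ge n$, the middle expression is asymptotic to $\kappa d_{\rm loc}$. Thus the one-label test ceases to determine the threshold beyond $M=n^{3+2\sqrt2}$. For super-polynomial $M$, the threshold is $(2+o(1))d_{\rm loc}$.

## 5 Concluding Remarks

For large alphabets, exact recovery has two obstructions: an ambiguous single label, and residual entropy spread over the whole graph. Theorem 1 shows that there is no third one under its hypotheses.

We have not proved the exact formula without (3), where Theorem 2 can leave a factor of two. For channels that are not invariant, we have only Theorem 3. Other graph families and efficient decoding are not addressed here.

## Appendix A. Proof of Theorems 1 and 2

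We use two standard facts throughout. First, a fresh observation of $X$ carries less information when more is already known. Second, the derivative of a conditional entropy in the inclusion probability or Poisson rate of an observation is minus its conditional information. Write $H_n(t)$ for $H(X\mid Y)$ at degree $t$.

The following lemmas hold for every invariant channel and are proved in Appendix C.

**Lemma 1.** *There is $c=c(\eta)>0$ such that, for large $n$,*
$$\varepsilon((1+\eta)d_{\rm loc})\le n^{-1-c},\qquad \varepsilon((1-\eta)d_{\rm loc})\ge n^{-1+c}.$$

**Lemma 2.** *If $d\ge(1+\eta)d_{\rm loc}$ and $H_n(d/(1+\eta))\le2n$, then $P_{\rm e}^*\to0$.*

Given a labeling $z$, say that $u$ *fails on* $A\subseteq[n]\setminus\{u\}$ if $z_u$ is not the unique maximizer of
$$g\mapsto\prod_{v\in A,\ uv\text{ an edge}}p_{gz_v^{-1}}(Y_{uv}).$$
For the true labeling, invariance shows that the probability $e_a$ of this event depends only on $a=|A|$. Moreover,
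$$e_a\le4\varepsilon(ad/n),\qquad e_{n-1}\ge\varepsilon((1+\eta)d)-e^{-\Omega(n)}.\tag{4}$$
Indeed, the one-label error with $\mathrm{Bin}(a,d/n)$ samples lies in $[e_a/2,e_a]$ and is nonincreasing in $a$. Replacing $a$ by a $\mathrm{Poisson}(\lambda)$ variable turns it into $\varepsilon(\lambda d/n)$. For the first bound take $\lambda=a$ and use $\mathbb P(\mathrm{Poisson}(a)\le a)\ge1/2$. For the second take $\lambda=(1+\eta)n$.

**Theorem 2(b).** Lemma 1 and (4) give $ne_{n-1}\to\infty$. Fix the true labeling, and let $N$ count the vertices $u$ that fail on $[n]\setminus\{u\}$. Each pair of vertices affects two of these events, so (2) gives
$$\mathbb Ee^{-N}\le\big(1-(1-e^{-2})e_{n-1}\big)^{n/2}\to0.$$
Each failure supplies a labeling that differs from the truth at one vertex and is at least as likely. For $n\ge3$, these labelings and the truth are distinct modulo shifts. Thus ML succeeds with probability at most $\mathbb E(N+1)^{-1}\to0$.

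**Theorem 2(c).** There are $M^{n-1}$ shift classes, and $I(X;Y)\le(n-1)d\,\mathsf C/2$. Fano's inequality gives the claim.

**Theorem 2(a).** We show that, for each fixed $\beta\in(0,1)$ and every $d\le n$,
$$H_n(d)\le n\,s\big((1-\beta)d/2\big)+o(n).\tag{5}$$
For $t\in[0,d]$, let $D_t$ consist of:

- the measurements on a graph of degree $t$;
- $\mathrm{Poisson}((1-\beta)(d-t)/2)$ *direct samples* from $P_{X_u}$ at each vertex $u$;
- the labels of $N\sim\mathrm{Poisson}(n^{1/4})$ vertices, chosen uniformly with replacement.

Let $i_j\le\log M$ be the information in a fresh direct sample at a given vertex, conditional on $D_t$ and $N=j$. As $t$ increases, the loss of direct samples raises $H(X\mid D_t)$ at rate $(1-\beta)\frac n2\mathbb Ei_N$.

The information in an edge $uv$, given the other data, is at least that in a fresh output on $uv$ given $D_t$ and $X_v$. By invariance, this fresh output is equivalent to a direct sample at $u$. Averaging over $v\in[n]$ amounts to revealing one more uniform vertex, and $v=u$ contributes zero. Hence the new edges lower the entropy at rate at least $\frac n2\mathbb Ei_{N+1}$. Now
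$$\mathbb Ei_{N+1}=\frac{\mathbb E[Ni_N]}{\mathbb EN}\ge(1-\beta)\mathbb Ei_N-e^{-\Omega(n^{1/4})}\log M.$$
Integrating gives $H(X\mid D_d)\le H(X\mid D_0)+o(1)$. The right side is at most $n\,s((1-\beta)d/2)+o(1)$, and the left side is at least $H_n(d)-n^{1/4}\log M$. This proves (5).

Taking $\beta=\eta/4$ at degree $d/(1+\eta/4)$ gives entropy at most $2n$. Lemma 2, applied with $\eta/4$, finishes the proof.

**Theorem 1.** If $d\ge(1+\eta)d_*$, then $F(d/(1+\eta/2))\le1$. Proposition 1 and Lemma 2, applied with $\eta/2$, give recovery.

For the converse, Theorem 2(b) leaves only the case $d<d_{\rm glob}$, where $F(d)>1$. The variable $\Phi=-\log\mathbb P(X\mid Y)$ has mean at least $n-o(n)$ by Proposition 1. Its variance is $O(Q^2n)$ by Lemma 4 below. Every estimator therefore succeeds with probability at most
$$\mathbb P(\Phi<n/2)+Me^{-n/2}\to0.\qquad∎$$

## Appendix B. Proof of Theorem 3

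**(a)** We refine the union bound of [1]. Shift a competitor $w$ so that the most frequent value of $x_u^{-1}w_u$ is the identity. Let $j\ge1$ count the vertices where $w_u\ne x_u$. There are at most $\binom njM^j$ such competitors.

The difference on a pair changes exactly when its endpoints lie in different level sets of $x_u^{-1}w_u$. One level set has size $n-j$ and none is larger, so at least $j\max\{n-j,n/2\}$ pairs change. By the Bhattacharyya bound, $w$ is at least as likely as $x$ with probability at most
$$\exp\big(-d\,\mathsf B\,j\max\{1-j/n,1/2\}\big).$$
The terms with $j\le\eta n/4$ sum to at most $\sum_{j\ge1}(nM)^{-j\eta/2}\to0$. Since $d\,\mathsf B/2\ge\log M+\frac\eta2\log n$, the others sum to at most $2^nn^{-\eta^2n/8}\to0$.

**(b)** Put $z=1-\mathsf B$. On input $g$, output a subset of $\Gamma$ that contains $g$ and contains each other element independently with probability $z$. This channel is invariant, and $\int\sqrt{p_gp_h}=z$ for $g\neq h$. Comparing $P_g$ with the product Bernoulli law gives $\mathsf C\le\log(1/z)\sim\mathsf B$.

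After $N$ samples, each wrong element remains possible independently with probability $z^N$. Hence $\varepsilon(t)\ge c\min\{1,(M-1)z^{t+1}\}$ for an absolute $c>0$, and $d_{\rm loc}\ge(1-o(1))\log(nM)/\mathsf B$. Since $\ell=\max\{\log(nM),2\log M\}$, Theorem 2(b) and (c) apply. ∎

## Appendix C. Proof of Lemmas 1 and 2

### C.1 Proof of Lemma 1

With $\mathrm{Poisson}(t)$ samples, the largest Bhattacharyya coefficient between two inputs is $e^{-t\mathsf B}$. Since ML has constant risk, the two-point bound $\int\min(p,p')\ge\frac12(\int\sqrt{pp'})^2$ gives
$$\varepsilon(t)\ge\tfrac14e^{-2t\mathsf B},\qquad\text{and so}\qquad d_{\rm loc}\mathsf B\ge\tfrac12\log(n/4).\tag{6}$$

Fix an integer $k\ge1$ and take $k+2$ independent blocks of $\mathrm{Poisson}(t/k)$ samples. Run ML on each union of $k$ of the first $k+1$ blocks, and list the answers. By (2), the list misses the truth with probability at most $\varepsilon(t)^{1+1/k}$. Its expected number of wrong entries is at most $(k+1)\varepsilon(t)$.

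Choose from the list by ML on the last block. A given wrong entry ties or beats the truth with probability at most $e^{-t\mathsf B/k}\le2\varepsilon(t)^{1/(2k)}$. Therefore
$$\varepsilon((1+2/k)t)\le(2k+3)\,\varepsilon(t)^{1+1/(2k)}.$$
Take $k\ge2/\eta$ and apply this at $t=d_{\rm loc}$ and $t=(1-\eta)d_{\rm loc}$, using $\varepsilon(d_{\rm loc})=1/n$. ∎

### C.2 Proof of Lemma 2

**Step 1: almost exact recovery.** Let $Y'$ be a fresh output on the pair $(1,2)$. For $t\le d$ we have $-H_n'(t)\ge\frac{n-1}2I(X;Y'\mid Y)$, where $Y$ has degree $d$. Integrating from $d/(1+\eta)$ to $d$ gives $I(X;Y'\mid Y)=O(1/d)$.

For independent $g,g'$ with a common law, and $\bar P=\mathbb EP_g$,
$$\mathbb E\,\mathsf{KL}(P_g\|\bar P)\ge\mathbb E\|\sqrt{p_g}-\sqrt{\bar p}\|_2^2\ge\tfrac12\mathbb E\|\sqrt{p_g}-\sqrt{p_{g'}}\|_2^2\ge\mathsf B\,\mathbb P(g\ne g').$$
A posterior sample $X'$ therefore satisfies $\mathbb P(X_1'X_2'^{-1}\ne X_1X_2^{-1})=O(1/(d\mathsf B))$, which tends to zero by (6). By exchangeability, $X'$ agrees with a shift of $X$ outside $o(n)$ vertices with high probability.

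**Step 2: the truth is stable.** Fix the true labeling. Choose a small constant $\beta>0$ and put $a=\lceil(1-\beta)n\rceil$. By (4) and Lemma 1, $e_a\le n^{-1-2c}$ for some $c>0$.

Call $u$ *sound* if it fails on at most a fraction $n^{-c}$ of the $a$-subsets of $[n]\setminus\{u\}$. By Markov's inequality, all vertices are sound with high probability. Say that $S\ni u$ *blocks* $u$ if $u$ fails on at least half of the $a$-subsets of $[n]\setminus S$.

Fix an integer $k\ge36/c$ and put $\gamma=\beta^k/2$. We claim that, for each $S\ni u$ with $|S|\le\gamma n$,
$$\mathbb P(u\text{ is sound and blocked by }S)\le n^{-8}.\tag{7}$$
By exchangeability we may take $S\setminus\{u\}$ uniformly random of the given size. Fix data for which $u$ is sound.

Draw independent uniform $a$-subsets $A_1,\dots,A_k$ of $[n]\setminus\{u\}$. The number of vertices they leave uncovered is $(\beta^k+o(1))n$ in probability, so it is at least $\gamma n$ with probability at least $1/2$. Conditional on this event, choose $S\setminus\{u\}$ uniformly among the uncovered vertices. By permutation symmetry, $S\setminus\{u\}$ is uniform, and given $S$ each $A_i$ is a uniform $a$-subset of $[n]\setminus S$.

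Given a blocking $S$, the expected number of $A_i$ on which $u$ fails is at least $k/2$. That number is then at least $k/4$ with probability at least $1/3$. Without any conditioning, it is at least $k/4$ with probability at most $2^kn^{-ck/4}$. Hence $S$ blocks $u$ with probability at most $6\cdot2^kn^{-9}$, which proves (7).

The event in (7) depends only on the pairs at $u$. By (2) with exponent two, the probability that at least half of a set of size $j$ is sound and blocked by that set is at most $2^jn^{-2j}$. Summing over sets gives $\sum_{j\ge1}(2/n)^j\to0$.

Call a labeling *stable* if every nonempty $S$ with $|S|\le\gamma n$ blocks fewer than half of its vertices, with failure evaluated under that labeling. We have shown that the truth is stable with high probability. Stability is preserved by shifts.

**Step 3: decoding.** Suppose that two stable labelings $z,z'$ differ exactly on $S$, where $1\le|S|\le\gamma n$. Some $u\in S$ is unblocked under both. Hence there is an $A$ disjoint from $S$ on which $u$ fails under neither. But $z=z'$ on $A$, so $z_u$ and $z_u'$ are both the unique maximizer of the same function. This is a contradiction.

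Now output any stable labeling within Hamming distance $\gamma n/2$ of $X'$. With high probability, the only such labeling is a shift of $X$. ∎

## Appendix D. Proof of Proposition 1

In this appendix $c$ and $C$ are absolute constants, and we may assume that $n$ is large. We add side information and show that the entropy approximately solves a first-order equation. We then compare it with the Bethe formula and with larger systems.

### D.1 Preliminaries

Consider any channel whose pairwise $\chi^2$ divergences are at most $\Lambda$. By convexity, the same bound holds between mixtures of its output laws. Let $\mathsf I(\rho)$ be its mutual information under the input law $\rho$, and let $\hat\rho$ be the empirical law of $R$ samples from $\rho$. Then
$$0\le\mathsf I\le\Lambda,\qquad|\mathsf I(\rho)-\mathsf I(\rho')|\le\Lambda\,\mathsf{TV}(\rho,\rho'),\qquad0\le\mathsf I(\rho)-\mathbb E\,\mathsf I(\hat\rho)\le\Lambda/R.\tag{8}$$
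The first two follow by writing $\mathsf I(\rho)$ as the minimum of $\sum_x\rho(x)\mathsf{KL}(P_x\|\bar P)$ over mixtures $\bar P$. The last difference equals $\mathbb E\,\mathsf{KL}(P_{\hat\rho}\|P_\rho)\le\mathbb E\chi^2(P_{\hat\rho}\|P_\rho)\le\Lambda/R$.

Two conditionally independent outputs $y,y'$ with the same random input satisfy
$$I(y;y')\le\|\mathbb E\,\phi_x\otimes\phi_x\|^2\le\Lambda^2,\qquad \phi_x=p_x/p_\rho-1\in L^2(P_\rho).\tag{9}$$

From now on $\mathsf I$ refers to the channel $(a,b)\mapsto P_{ab^{-1}}$. Define the symmetric bilinear form
$$K(\pi,\sigma)=\iint\mathsf I(\mu\otimes\mu')\,\pi(d\mu)\,\sigma(d\mu').$$
Let $L(\pi,\sigma)$ be the information in a $\sigma$-message about $x\sim\mu$, averaged over $\mu\sim\pi$.

We identify an experiment on a uniform label with the law of its posterior, which is an element of $\mathcal P$. Let $\top$ be the experiment that reveals the label, and let $W\sigma$ be the experiment of one $\sigma$-message. By invariance, $\mathsf I(\delta_a\otimes\mu')$ does not depend on $a$. The chain rule thus gives, for arbitrary probability measures $\pi,\sigma$ on the simplex,
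$$K(\pi,\sigma)=L(\pi,\sigma)+K(\top,\sigma),\qquad \mathsf J(\pi)=2K(\top,\pi)-K(\pi,\pi).\tag{10}$$

*Side information* $\nu=r\pi_0$, with $r\ge0$ and $\pi_0\in\mathcal P$, consists of $\mathrm{Poisson}(r)$ independent runs of $\pi_0$. We write $|\nu|=r$. These measures form a cone whose bounded closed subsets are weakly compact. Adding $\theta\top$ reveals, or *pins*, the label with probability $1-e^{-\theta}$.

Let $T_{t,\nu}\pi$ be the posterior law under side information $tW\pi+\nu$. Put
$$\mathcal F_{t,\nu}(\pi)=\mathsf H(T_{t,\nu}\pi)-\tfrac t2\mathsf J(\pi),\qquad F(t,\nu)=\max\{\mathcal F_{t,\nu}(\pi):\pi\in\mathcal P,\ T_{t,\nu}\pi=\pi\}.$$
By Bayes' formula and dominated convergence, $T$ and $\mathcal F$ are jointly weakly continuous. Fixed points exist by Lemma 3 below, applied to $\top$. Compactness then shows that the maximum is attained and that $F$ is upper semicontinuous. Also, $F(d,0)=F(d)$, and $F(0,\nu)$ is the entropy of one label given the side information.

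### D.2 Monotonicity

Write $\pi\preceq\pi'$ if the experiment $\pi$ can be simulated from $\pi'$. In this order, $T_{t,\nu}\pi$ increases with $\pi$, with $t$, and with added side information.

**Lemma 3.** *(a) If $\pi\preceq\pi'$, then $K(\pi'-\pi,\pi'-\pi)\le0$.*

*(b) If $T_{t,\nu}\pi$ is comparable with $\pi$, then some fixed point has value at least $\mathcal F_{t,\nu}(\pi)$.*

*Proof.* (a) Take independent uniform labels at the two ends of an edge with output $y$. Let $Z_1',Z_2'$ be their $\pi'$-observations, and let $Z_1,Z_2$ be the simulated $\pi$-observations. The two ends are independent, so
$$K(\pi-\pi',\pi)=I(Z_1';y,Z_2\mid Z_1)\le I(Z_1';y,Z_2'\mid Z_1)=K(\pi-\pi',\pi').$$

(b) Drop the subscripts and put $\pi'=T\pi$. The function $\varphi(r)=\mathsf H(T((1-r)\pi+r\pi'))$ is convex. To see this, let $Z$ be the data at parameter $r$, let $U_1',U_2'$ be fresh messages of the more informative kind, and let $U_1,U_2$ be their degraded versions. Differentiating the Poisson rates twice gives
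$$\varphi''(r)=t^2\big[I(x;U_1'\mid Z,U_1,U_2)-I(x;U_1'\mid Z,U_1,U_2')\big]\ge0.$$
Since $\varphi'(0)=-tL(\pi',\pi'-\pi)$, equation (10) and part (a) yield
$$\mathcal F(\pi')-\mathcal F(\pi)\ge-\tfrac t2K(\pi'-\pi,\pi'-\pi)\ge0.$$
The iterates $T^j\pi$ form a monotone sequence, so their integrals against every continuous convex function converge. Such functions span a dense subspace, so the iterates converge weakly. The limit is a fixed point, and $\mathcal F$ does not decrease along the sequence. ∎

### D.3 Concentration and Decoupling

For $t\le d$, let $D$ consist of the measurements at degree $t$ and independent side information $\nu$ at every vertex. Put $h_n(t,\nu)=H(X\mid D)/n$. Let $\mu_u$ be the posterior of $X_u$, let $\hat\pi$ be the empirical law of $\mu_1,\dots,\mu_n$, and let $\bar\pi=\mathbb E\hat\pi\in\mathcal P$. The directional derivatives are
$$\partial_{W\sigma}h_n=-L(\bar\pi,\sigma),\qquad\partial_\top h_n=-\mathsf H(\bar\pi),\qquad\partial_th_n=-\frac{n-1}{2n}I(X;Y'\mid D^-).\tag{11}$$
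Here $Y'$ is a fresh output on the pair $(1,2)$, and $D^-$ omits that pair.

**Lemma 4.** *Let $\Phi=-\log\mathbb P(X\mid D)$. Uniformly in $\nu$,*
$$\log\mathbb Ee^{\lambda(\Phi-\mathbb E\Phi)}\le C\lambda^2Q^2n\qquad\text{for }|\lambda|\le c/Q.$$

*Proof.* Let $m_u$ be the posterior of $X_u$ given only its side information. Then $\Phi=-\sum_u\log m_u(X_u)+\Psi$, where
$$\Psi=\log\sum_x\prod_um_u(x_u)\prod_{\text{edges }uv}\frac{p_{x_ux_v^{-1}}(Y_{uv})}{p_{X_uX_v^{-1}}(Y_{uv})}.$$
The terms $-\log m_u(X_u)$ are independent and nonnegative, and their exponentials have mean at most $M$. They are therefore subexponential at scale $Q$, and their sum satisfies the stated bound.

Condition on $\xi=(X_u,m_u)_{u\le n}$ and put $p=t/n$. For a pair $e$, let $V_e$ be $\Psi$ minus its value with $e$ deleted. Given all other pairs, $V_e$ is zero with probability $1-p$. Otherwise it is the log-likelihood ratio of a mixture of output laws against the true law. Under this conditioning,
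$$\mathbb Ee^{V_e}=1,\qquad\mathbb Ee^{-V_e}\le1+p\Lambda,\qquad-p\Lambda\le\mathbb EV_e\le0.$$

Expose the pairs one at a time. The martingale increment at $e$ is a centered conditional expectation of $V_e$. For $|\lambda|\le1$ we have $e^{\lambda v}\le1+\lambda v+2\lambda^2(\cosh v-1)$. With Jensen's inequality, this bounds the conditional log moment generating function of each increment by $\lambda^2p\Lambda$. The total is at most $\lambda^2nd\Lambda$.

Finally, deleting all pairs at $u$ changes $\mathbb E[\Psi\mid\xi]$ by at most $d\Lambda$ and removes its dependence on $\xi_u$. The bounded differences inequality therefore controls $\mathbb E[\Psi\mid\xi]$. Hölder's inequality combines the three bounds. ∎

Put $\delta=n^{-1/5}$. Let $\Delta$ be the decrease in $H(X_1\mid D)$ when $\delta\top$ is added to $\nu$. For fixed $k$ and large $n$, the added pins include $k-1$ vertices other than $1$ with probability at least $1/2$. By exchangeability,
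$$I(X_1;X_2,\dots,X_k\mid D)\le2\Delta.\tag{12}$$

The next lemma is the step that removes the dependence on the alphabet. The random measure $\hat\pi$ lives on a simplex of dimension $M-1$, but the edge information can be read from a short summary of it.

**Lemma 5.** *Uniformly in $t\le d$ and $\nu$,*
$$\big|\partial_th_n+\tfrac12K(\bar\pi,\bar\pi)\big|\le C\Lambda\big(\sqrt\Delta+Q^{3/2}n^{-1/10}\big).$$

*Proof.* **Step 1: product marginals.** By (9), replacing $D^-$ by $D$ in (11) costs at most $d\Lambda^2/n$. By (8), (12) and Pinsker's inequality, replacing the posterior of $(X_1,X_2)$ by $\mu_1\otimes\mu_2$ costs at most $\Lambda\sqrt\Delta$. Thus
$$-2\partial_th_n=\mathbb EK(\hat\pi,\hat\pi)+O(\Lambda\sqrt\Delta+\Lambda Q/n).$$

**Step 2: a short summary.** Let $R=\lceil n^{1/10}\rceil$. Given $D$, generate independent vectors $\zeta_1,\zeta_2,\ldots\in\Gamma^R$, each by drawing $\mu\sim\hat\pi$ and then $R$ samples from $\mu$. The entropies $H(\zeta_{j+1}\mid\zeta_1,\dots,\zeta_j)$ decrease within $[0,R\log M]$. Hence, for some $j<R^3$, the summary $\Theta=(\zeta_1,\dots,\zeta_j)$ satisfies
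$$I(\zeta_{j+1};\zeta_{j+2}\mid\Theta)\le R^{-2}\log M.$$
It takes at most $\exp(CQn^{2/5})$ values. Put $\sigma_\Theta=\mathbb E[\hat\pi\mid\Theta]$.

Pair the coordinates of $\zeta_{j+1}$ and $\zeta_{j+2}$, and evaluate $\mathsf I$ at the empirical law of these $R$ pairs. By (8), the expectation is within $\Lambda/R$ of $\mathbb EK(\hat\pi,\hat\pi)$. If the two vectors are made conditionally independent given $\Theta$, it is within $\Lambda/R$ of $\mathbb EK(\sigma_\Theta,\sigma_\Theta)$. Pinsker's inequality gives
$$|\mathbb EK(\hat\pi,\hat\pi)-\mathbb EK(\sigma_\Theta,\sigma_\Theta)|\le C\Lambda\sqrt Q/R.$$
Let $\Theta'$ be a copy of $\Theta$ that is independent of everything else. Bilinearity and (10) give
$$\mathbb EK(\sigma_\Theta,\sigma_\Theta)-K(\bar\pi,\bar\pi)=\mathbb EL(\hat\pi,\sigma_\Theta)-\mathbb EL(\hat\pi,\sigma_{\Theta'}).\tag{13}$$

**Step 3: replacing $L$ by an entropy increment.** Put $r=\delta/(8\Lambda)$. Let $Z^\sigma$ consist of $\mathrm{Poisson}(r)$ fresh $\sigma$-messages at each vertex. Let $G_\sigma(D)$ be the information between $X$ and $Z^\sigma$ at the realized value of $D$.

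The channel $X_w\to Z^\sigma_w$ has pairwise $\chi^2$ divergences at most $e^{r\Lambda}-1$. For any Markov chain $U\to X_w\to Z_w^\sigma$, bound KL by $\chi^2$, and then use the triangle inequality in $L^2$ and Pinsker's inequality:
$$I(U;Z^\sigma_w)\le(e^{r\Lambda}-1)\,\mathbb E\|P_{X_w|U}-P_{X_w}\|_1^2\le(1-e^{-\delta})\,I(U;X_w).$$
The right side is the information supplied by pinning $w$ at rate $\delta$. Apply this one vertex at a time, conditionally on all other observations. It follows that, for every realized $D$ and every $\sigma$, the messages reveal no more about $X_u$ than the pins would.

Let $\sigma$ be $\sigma_\Theta$ or $\sigma_{\Theta'}$. Both are conditionally independent of $X$ given $D$. Messages at any rate up to $r$ thus move a marginal by at most $\sqrt\Delta$ in expected total variation. Now $G_\sigma/n$ is the integral, over that rate, of the expected value of $L$ at the updated marginals. The Lipschitz bound in (8), applied to the message channel, gives
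$$\Big|\frac{\mathbb EG_\sigma(D)}{nr}-\mathbb EL(\hat\pi,\sigma)\Big|\le\Lambda\sqrt\Delta.\tag{14}$$

**Step 4: a union bound over summaries.** For deterministic $\sigma$ we have $G_\sigma(D)=\mathbb E[\Phi-\Phi^\sigma\mid D]$, where $\Phi^\sigma=-\log\mathbb P(X\mid D,Z^\sigma)$. Lemma 4 applies to both terms, so by Jensen and Cauchy–Schwarz its conclusion holds for $G_\sigma$. The usual bound on a maximum gives
$$\mathbb E\max_\vartheta|G_{\sigma_\vartheta}-\mathbb EG_{\sigma_\vartheta}|\le CQ\sqrt{n\cdot Qn^{2/5}},$$
where $\vartheta$ ranges over the values of $\Theta$. Since $\Theta$ and $\Theta'$ have the same law,
$$|\mathbb EG_{\sigma_\Theta}-\mathbb EG_{\sigma_{\Theta'}}|\le CQ^{3/2}n^{7/10}.$$
Divide by $nr=n^{4/5}/(8\Lambda)$ and use (13) and (14). ∎

### D.4 A Comparison Principle

Let $f(t,\nu)$, for $0\le t\le d$, be upper semicontinuous and bounded above, with $f(0,\nu)\le F(0,\nu)$. Call $f$ an *$a$-subsolution*, where $a\ge0$, if at every point with $t>0$ there is $\pi\in\mathcal P$ such that, as $r\downarrow0$,
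$$\begin{aligned}f(t,\nu+rW\sigma)&\ge f(t,\nu)-rL(\pi,\sigma)-o(r)\quad\text{for each }\sigma\in\mathcal P,\\ f(t-r,\nu)&\ge f(t,\nu)+r\big(\tfrac12K(\pi,\pi)-a\big)-o(r).\end{aligned}\tag{15}$$

**Lemma 6.** *Under (3), every $a$-subsolution satisfies $f(d,0)\le h_n(d,0)+da+Cn^{-1/60}$.*

*Proof.* Put $\theta_0=n^{-1/15}$. Let $\bar h(t,\nu)$ be the average of $h_n(t,\nu+\theta\top)$ over $\theta\in[0,\theta_0]$. Let $\pi_\theta$ be the corresponding values of $\bar\pi$, and let $\tilde\pi$ be their average. Then $\partial_{W\sigma}\bar h=-L(\tilde\pi,\sigma)$.

The laws $\pi_\theta$ form a chain in the order $\preceq$, so Lemma 3(a) gives
$$\mathbb E_\theta K(\pi_\theta,\pi_\theta)-K(\tilde\pi,\tilde\pi)=\tfrac12\mathbb E_{\theta,\theta'}K(\pi_\theta-\pi_{\theta'},\pi_\theta-\pi_{\theta'})\le0.$$
By telescoping, the average of $\Delta$ is at most $\delta\log M/\theta_0$. Lemma 5 and (3) therefore give
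$$-\partial_t\bar h\le\tfrac12K(\tilde\pi,\tilde\pi)+a_n,\qquad a_n:=C\Lambda Q^{1/2}n^{-1/15}.$$
Note that $da_n\le Cn^{-1/60}$.

Fix $\gamma>0$ and put $b=a+a_n+2\gamma$. By compactness, $f-\bar h-bt-\gamma|\nu|$ attains its maximum. Suppose that $t>0$ there, and take $\pi$ as in (15). Varying $\nu$ in the direction $W\sigma$ and using (10) gives
$$K(\tilde\pi,\sigma)\le K(\pi,\sigma)+\gamma\quad\text{for all }\sigma\in\mathcal P.$$
The choices $\sigma=\tilde\pi$ and $\sigma=\pi$ yield $K(\tilde\pi,\tilde\pi)\le K(\pi,\pi)+2\gamma$. Decreasing $t$ then increases the maximized function at rate at least
$$\tfrac12K(\pi,\pi)-a-\tfrac12K(\tilde\pi,\tilde\pi)-a_n+b\ge\gamma,$$
which is impossible.

So the maximum occurs at $t=0$, where $f-\bar h\le\theta_0\log M$. Hence $f(d,0)\le\bar h(d,0)+bd+\theta_0\log M$. Use $\bar h\le h_n$ and let $\gamma\downarrow0$. ∎

**The lower bound.** We claim that $F$ is a $0$-subsolution. Let $\pi$ attain $F(t,\nu)$. Adding side information makes $T\pi\succeq\pi$, and decreasing $t$ makes $T\pi\preceq\pi$. In both cases, Lemma 3(b) shows that the new value of $F$ is at least the new value of $\mathcal F(\pi)$. At the fixed point,
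$$\partial_{W\sigma}\mathcal F(\pi)=-L(\pi,\sigma),\qquad\partial_t\mathcal F(\pi)=-L(\pi,\pi)-\tfrac12\mathsf J(\pi)=-\tfrac12K(\pi,\pi).$$
This proves (15), and Lemma 6 gives
$$F(d)\le h_n(d,0)+Cn^{-1/60}.\tag{16}$$

**Comparison with larger systems.** Put $A=\log M/\theta_0$ and
$$f(t,\nu)=\max_{\theta\ge0}\big\{h_n(t,\nu+\theta\top)-A(\theta-\theta_0)^2\big\}.$$
The function $g(\theta)=h_n(t,\nu+\theta\top)$ is convex, with $-\log M\le g'\le0$. So a maximizer lies in $(0,\theta_0]$, and $f$ is continuous. At a maximizer, convexity and maximality give
$$2\delta g'(\theta)+\delta\Delta\le g(\theta+2\delta)-g(\theta)\le2\delta g'(\theta)+4A\delta^2.$$
Thus $\Delta\le4\delta\log M/\theta_0$ there. Keeping this $\theta$ fixed, (11) and Lemma 5 show that $f$ is a $Ca_n$-subsolution. Also $f(d,0)\ge h_n(d,0)-\theta_0\log M$.

Apply Lemma 6 to this $f$ and a system with $m\ge n$ vertices, with the same channel and the same $d$. Letting $m\to\infty$ gives
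$$h_n(d,0)\le\limsup_{m\to\infty}h_m(d,0)+Cn^{-1/60}.\tag{17}$$

### D.5 The Cavity Bound

It remains to show that $\limsup_mh_m(d,0)\le F(d)$. The channel and $d$ are now fixed, so no rate is needed.

Fix $\theta_1>0$, and let $\theta$ be uniform on $[0,\theta_1]$ and known to the observer. Put $\mathcal H_m=m\,\mathbb E_\theta h_m(d,\theta\top)$. Consider a *base system* with $m$ vertices, edge probability $d/(m+1)$ and pinning rate $\theta$, and let $\mathcal H_m^0$ be its conditional entropy.

The average of $\Delta$ in this system is at most $m^{-1/5}\log M/\theta_1\to0$. By (12), the posterior of any fixed number of uniform vertices is within $o(1)$ of the product of its marginals, in expected total variation.

Take a subsequence that realizes $\limsup(\mathcal H_{m+1}-\mathcal H_m)$ and along which $(\theta,\hat\pi)$ converges in law to $(\theta,\pi)$. The mean of $\hat\pi$ is the conditional expectation of the empirical label distribution, so $\pi\in\mathcal P$ almost surely.

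The $m$-vertex system arises from the base system by adding asymptotically $\mathrm{Poisson}(d/2)$ uniform edges. The $(m+1)$-vertex system arises by adding a vertex with its own pins and asymptotically $\mathrm{Poisson}(d)$ uniform neighbors. These counts are uniformly integrable, and each edge carries at most $\log M$ information. We may therefore replace the posterior of the endpoints by the product of its marginals. With $T=T_{d,\theta\top}$, this gives
$$\mathcal H_m=\mathcal H^0_m-\tfrac d2\,\mathbb EK(\pi,\pi)+o(1),$$
$$\mathcal H_{m+1}=\mathbb E\,\mathsf H(T\pi)+\mathcal H_m^0-d\,\mathbb EK(\top,\pi)+o(1).$$
The second line uses the chain rule, starting with the new label. By (10), $\mathcal H_{m+1}-\mathcal H_m\to\mathbb E\mathcal F_{d,\theta\top}(\pi)$ along the subsequence.

We next check that $T\pi=\pi$ almost surely. Let $\mu_u'$ and $\hat\pi'$ refer to the larger system. Given the base data, a uniform old label is asymptotically independent of the labels of the new vertex's neighbors. Its marginal therefore changes by $o(1)$ in expectation, and the weak distance between $\hat\pi'$ and $\hat\pi$ tends to zero in probability. For continuous test functions $\phi$ and $\psi$, exchangeability gives
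$$\mathbb E\big[\phi(\mu'_{m+1})\,\psi(\theta,\hat\pi')\big]=\mathbb E\big[\hat\pi'(\phi)\,\psi(\theta,\hat\pi')\big].$$
In the limit, $\mathbb E[(T\pi)(\phi)\,\psi(\theta,\pi)]=\mathbb E[\pi(\phi)\,\psi(\theta,\pi)]$, which proves the claim.

Summing the increments and removing the pins gives
$$\limsup_mh_m(d,0)\le\sup_{\theta\le\theta_1}F(d,\theta\top)+\theta_1\log M.$$
Let $\theta_1\downarrow0$ and use upper semicontinuity. Together with (16) and (17), this proves Proposition 1. ∎

## Appendix E. Proof of Corollaries 1 and 2

In both models, the one-label ML rule picks the largest of $M$ independent scores (in the Gaussian model, conditionally on the sample size). Suppose that the true score is at most some level with probability $w_0$, and that each wrong score is at least that level with probability $w_1$. Then the error probability is at least
$$\tfrac14w_0\min\{1,(M-1)w_1\}.\tag{18}$$
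If $M\le n$ and $w_0,w_1\ge(nM)^{-(1-\eta)/2-o(1)}$, this is at least $n^{-1+\eta-o(1)}$.

**Corollary 1.** Recovery is monotone in $q$, so it suffices to take $q$ equal to $1\pm\eta$ times the claimed threshold. The scores are Poisson counts, with mean $b=t(1-q)/M$ for each wrong value and $b+tq$ for the true one.

*First regime.* Here $M\le n$ and $qM\to0$, so
$$\mathsf B=\frac{(\sqrt{1-q+qM}-\sqrt{1-q})^2}{M}\sim\frac{q^2M}4.$$
Theorem 3(a) gives sufficiency. For necessity, take $t=(1+\eta)d$ and the level $b+tq/2$. Since $\sqrt b\ll tq\ll b$, Poisson moderate deviations give
$$w_0,w_1=e^{-(1+o(1))tq^2M/8}\ge(nM)^{-(1-\eta)/2-o(1)}.$$
By (18), $d_{\rm loc}>(1+\eta)d$, and Theorem 2(b) applies.

*Second regime.* All samples are corrupted with probability $e^{-tq}$, so $\varepsilon(t)\ge\frac12e^{-tq}$. Theorem 2(b) gives necessity.

For sufficiency, choose an integer $k=o(\log n)$ with $k/\log n$ vanishing so slowly that $k\log(kM/(ed))\gg\log n$. Let $t=\lambda d$ with $\lambda\in(0,1]$ fixed. Some wrong count reaches $k$ with probability at most $M(ed/(kM))^k=n^{-\omega(1)}$. The true count is at most $k$ with probability at most $n^{-\lambda(1+\eta)+o(1)}$.

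The choice $\lambda=1/(1+\eta/2)$ gives $d_{\rm loc}\le d/(1+\eta/2)$. The choice $\lambda=1/(2+\eta)$ gives $\varepsilon(t)=o(n^{-1/2})$, so $2d_{\rm ent}\le d/(1+\eta/2)$ by Fano's inequality. Apply Theorem 2(a).

**Corollary 2.** If $\kappa t\asymp\log(nM)$, then $t\gg\log n$. The sample size $N$ is thus $(1+o(1))t$ except with probability $o(1/n)$. Given $N$, the scores are Gaussian with variance one. The true score has mean $\sqrt{2\kappa N}$, and the others have mean zero.

Gallager's argument [17], which combines $\min\{1,z\}\le z^\rho$ with a Chernoff bound on the wrong scores, bounds the error by
$$M^\rho\exp\Big(-\frac{\rho\kappa N}{1+\rho}\Big),\qquad0<\rho\le1.\tag{19}$$
Let $\tau=2\log(nM)$ if $M\le n$, and $\tau=(\sqrt{\log n}+\sqrt{\log M})^2$ otherwise. Taking $\rho=\min\{1,\sqrt{\log n/\log M}\}$ gives $\kappa d_{\rm loc}\le(1+o(1))\tau$.

For the reverse bound, take $N=\lfloor(1-\eta)\tau/\kappa\rfloor$. Apply (18) at the level $\sqrt{\kappa N/2}$ if $M\le n$, and at the level $\sqrt{2(1-\eta)\log M}$ otherwise. In both cases the error is at least $n^{-1+\eta-o(1)}$, and it is no smaller with fewer samples. Hence $\kappa d_{\rm loc}\sim\tau$.

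Using small fixed $\rho$ in (19), together with Fano's inequality, gives $\kappa d_{\rm ent}\le\log M+o(\log(nM))$. Finally, $\mathsf C\le\mathsf{KL}(P_g\|N(0,I))=\kappa$. By Theorem 2, the threshold in $\kappa d$ is $\max\{\tau,2\log M\}$. The two terms are equal at $\log M=(3+2\sqrt2)\log n$. ∎
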